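\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{TheoremMain}}
\newtheorem*{mainprop}{Proposition \ref{PropArcs}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\statementMain}{Let $P$ be a presentation satisfying conditions $\tau'-C'(\frac12)$ whose relators all have the same length $r$. Then the Dehn function of $P$ is at most $n^2$. If $P$ is finite, the group it presents has solvable conjugacy problem.}
\newcommand{\statementArcs}{Let $P$ be a presentation satisfying conditions $\tau'-C'(\frac12)$ whose relators all have the same length. Then a reduced disk diagram over $P$ with boundary length $n$ has at most $n^2$ arcs.}

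\begin{document}

\title[Strands and generalized small cancellation]{Strands, non-positive curvature and a generalized small cancellation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blufstein, Minian and Sadofschi Costa that a $\tau'-C'(\frac12)$ presentation with relators of equal length has quadratic Dehn function and, when finite, solvable conjugacy problem. In a reduced disk diagram with boundary length $n$ we draw $n$ curves, with one crossing on each arc of the diagram. Euler's formula shows that two of these curves cross at most once, which is the quadratic inequality. Since the inequality holds for every reduced diagram, a covering argument of Olshanskii and Sapir then bounds the length of conjugators.
\end{abstract}

\maketitle

\section{Introduction}

The word and conjugacy problems go back to Dehn \cite{Dehn}, and small cancellation theory grew out of his solution for surface groups. Lyndon \cite{Lyndon} showed that under the classical conditions $C(6)$, $C(4)-T(4)$ and $C(3)-T(6)$ the area of a reduced diagram is at most quadratic in its perimeter, and Schupp \cite{Schupp} solved the conjugacy problem under the same conditions (see \cite[Chapter V]{LyndonSchupp}). Results of this kind were later obtained by Huck and Rosebrock for more flexible non-metric conditions \cite{HuckRosebrock}, and by Huang and Osajda for two-dimensional Artin groups \cite{HuangOsajda}.

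Blufstein, Minian and Sadofschi Costa \cite{BMS} found a metric condition $\tau'$ which holds both for the classical metric small cancellation presentations and for the standard presentations of two-dimensional Artin groups. They deduced diagrammatic reducibility and, from a strict version of the condition, hyperbolicity. Both deductions are direct curvature counts. Their principal result on decision problems, \cite[Theorem 4.2]{BMS}, takes considerably more work. In this article we give a simpler proof of it.

\begin{mainthm}
\statementMain
\end{mainthm}

The proof in \cite{BMS}, which is the only earlier one we know, removes a diagram layer by layer. It builds an auxiliary complex out of the boundary layer and compares two Gauss--Bonnet formulas to control the perimeter of what remains. The area bound follows by induction. The conjugacy problem needs the same estimate for annuli, together with Schupp's analysis of gaps and boundary linking pairs.

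We estimate no layers, and we use the small cancellation hypotheses only on disks. They enter through the following statement, in which an arc is an edge of the diagram after its interior vertices of degree $2$ have been erased.

\begin{mainprop}
\statementArcs
\end{mainprop}

The reason is that the arcs are the crossings of a family of $n$ curves, the \emph{strands}, any two of which cross at most once. Counting crossings of curves is a familiar way to bound area in square complexes (see \cite{Sageev}). The closest precedent for our strands is the work of Kenyon and Schlenker \cite[Theorem 3.1]{KenyonSchlenker}, where it is shown that train tracks in a planar rhombus tiling cross at most once. Our observation is that the hypotheses of Theorem \ref{TheoremMain} give every reduced diagram the angles of a non-positively curved rhombus tiling, with one rhombus for each arc. Only these angles are needed, and no metric is constructed.

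For the conjugacy problem we use an argument of Olshanskii and Sapir \cite[Section 2]{OS06}, who unroll an annular diagram into a disk diagram. They call it a quasi-proof, because the unrolled diagram is reduced but may fail to have minimal area, so that the Dehn function says nothing about it. Indeed, a quadratic Dehn function does not imply solvability of the conjugacy problem \cite{OS20}. Proposition \ref{PropArcs} applies to all reduced diagrams, so here the argument becomes a proof. We give it in full.

Section \ref{SectionCondition} contains the definitions. We study strands in Section \ref{SectionStrands} and prove Theorem \ref{TheoremMain} in Section \ref{SectionMain}. Section \ref{SectionOther}, which is independent of these two, records brief proofs of the results of \cite{BMS} on diagrammatic reducibility and hyperbolicity.

\section{The small cancellation condition $\tau'$}\label{SectionCondition}

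Let $P=\langle X\mid R\rangle$ be a presentation of a group $G$, with cyclically reduced relators, and let $R^*$ be the set of cyclic permutations of the relators and their inverses. A \emph{piece} is a nonempty common prefix of two distinct words of $R^*$. When all relators have length $r$, condition $C'(\frac12)$ says that all pieces are shorter than $r/2$.

A \emph{spherical}, \emph{disk} or \emph{annular diagram} over $P$ is a finite cell structure on the sphere from which zero, one or two open $2$-cells, the \emph{holes}, have been removed. Its oriented edges are labeled by letters of $X^{\pm1}$, and each remaining $2$-cell, or \emph{face}, reads a word of $R^*$. Diagrams may be singular. The vertices and edges lying on a hole form the boundary, and the others are \emph{interior}. The \emph{boundary length} is the total perimeter of the holes. A diagram is \emph{reduced} if the faces on the two sides of an interior edge never read the same word when both are read starting along that edge in the same direction.

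We use van Kampen's lemma and its annular version in the following standard form (see \cite[Sections V.1, V.2 and V.5]{LyndonSchupp}).
\begin{itemize}
\item[(D)] A nonempty cyclically reduced word which is trivial in $G$ is the boundary label of a reduced disk diagram. It is a product of as many conjugates of words of $R^*$ as the diagram has faces.
\item[(A)] Two cyclically reduced words which are nontrivial and conjugate in $G$ are the boundary labels of an annular diagram, and such a diagram with the fewest faces is reduced. The label of any path joining the base points of the two boundary cycles is a conjugator.
\end{itemize}

Erase the interior vertices of degree $2$ of a reduced diagram. We call the resulting $1$-cells \emph{arcs}, and write $\ell(e)$ for the number of edges in the arc $e$. Each boundary edge is an arc of length $1$, and every other arc is labeled by a piece. For a corner $c$ of a face, let $\ell_1(c)$ and $\ell_2(c)$ be the lengths of the two arcs which form it, and let $\ell_r(c)$ be the perimeter of the face. We write $d(v)$ for the degree of a vertex $v$.

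\begin{definition}[{\cite[Definition 2.1]{BMS}}]
The presentation $P$ satisfies \emph{condition $\tau'$} if
\begin{equation}\label{EqTau}
d(v)-\sum_{c\ni v}\frac{\ell_1(c)+\ell_2(c)}{\ell_r(c)}\ \geq\ 2
\end{equation}
at each interior vertex $v$ of each reduced diagram, once the interior vertices of degree $2$ are erased. It satisfies \emph{condition $\tau'_<$} if the inequality is always strict.
\end{definition}

\section{Non-positive curvature and strands}\label{SectionStrands}

Suppose that $P$ satisfies $\tau'-C'(\frac12)$ and that its relators have length $r\geq3$. Let $M$ be a reduced disk diagram with boundary length $n\geq 1$ and with its interior vertices of degree $2$ erased. Every arc $e$ of $M$ satisfies $0<\ell(e)<r/2$.

\subsection*{Strands}
Mark the midpoint of each arc. In each corner of each face, and in each of the $n$ corners of the hole, draw a \emph{segment} which cuts off the corner and joins the midpoints of its two arcs. The result is the medial graph of $M$. Four segments meet at each midpoint, which we therefore call a \emph{crossing}. The complementary \emph{regions} are open disks: one around each vertex, one inside each face, and one inside the hole.

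Now cut a small gap in each of the $n$ segments lying in the hole, and call the resulting graph $\Gamma$. The gaps join the region of the hole to the regions of all the boundary vertices, forming a single \emph{outer region}. The other regions, which belong to faces and to interior vertices, are called \emph{inner}.

A \emph{strand} is a maximal curve in $\Gamma$ which goes straight through every crossing it meets. Since $\Gamma$ has $2n$ loose ends, exactly $n$ strands are not closed.

\subsection*{Assignment of weights}
There are four \emph{quadrants} at the crossing on an arc $e$. Give weight $\theta=2\ell(e)/r$ to the two which lie on either side of $e$, and weight $1-\theta$ to the two which point to the ends of $e$ (see Figure \ref{FigCrossing}). One may think of the weights as angles divided by $\pi$.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[dashed] (-2.6,0)--(2.6,0);
\filldraw (-2.6,0) circle (2pt) (2.6,0) circle (2pt);
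\draw[very thick] (-1.2,-1.1)--(1.2,1.1);
\draw[very thick] (-1.2,1.1)--(1.2,-1.1);
\node at (0,0.65) {$\theta$};
\node at (0,-0.65) {$\theta$};
\node[fill=white] at (1.15,0) {$1-\theta$};
\node[fill=white] at (-1.15,0) {$1-\theta$};
\node[above] at (2.15,0) {$e$};
\end{tikzpicture}
\caption{The crossing on an arc $e$ and the weights of its quadrants.}
\label{FigCrossing}
\end{figure}

The weights have two properties.
\begin{itemize}
\item[(i)] \emph{Each weight lies strictly between $0$ and $1$, and two adjacent quadrants have total weight $1$.}
\item[(ii)] \emph{The quadrants in an inner region have total weight at least $2$.}
\end{itemize}
Property (i) holds because $0<\ell(e)<r/2$. In the region of a face the total weight is $\sum 2\ell(e)/r=2$, the sum being over the sides of the face. In the region of an interior vertex $v$ it is $\sum(1-2\ell(e)/r)$, the sum being over the ends of arcs at $v$. Each such end belongs to two corners, so this is the left side of \eqref{EqTau}. This proves (ii).

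\begin{lem}\label{LemmaTurns}
A simple closed curve in $\Gamma$ turns at three or more crossings.
\end{lem}

\begin{proof}
The curve bounds a disk $D$ which misses the outer region, so all the regions in $D$ are inner. Let $F$ be their number, and let $V$ and $E$ be the numbers of crossings and segments in $D$ which are not on $\partial D$. For a crossing $x$ on $\partial D$, let $q(x)\in\{1,2,3\}$ be the number of its quadrants in $D$ and let $w(x)$ be their total weight.

The circle $\partial D$ contains as many crossings as segments, so Euler's formula gives $V-E+F=1$. Counting ends of segments gives $2E=4V+\sum_x(q(x)-1)$. By (i), the total weight in $D$ is $2V+\sum_x w(x)$. Hence, by (ii),
\[
2V+\sum_x w(x)\ \geq\ 2F\ =\ 2+2V+\sum_x\bigl(q(x)-1\bigr),
\]
that is,
\[
\sum_x\bigl(w(x)-q(x)+1\bigr)\ \geq\ 2 .
\]
By (i), the term of $x$ is less than $1$ if $q(x)=1$, is zero if $q(x)=2$, and is negative if $q(x)=3$. So $q(x)=1$ for at least three crossings $x$, and the curve turns at each of them.
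\end{proof}

\begin{prop}\label{PropArcs}
\statementArcs
\end{prop}

\begin{proof}
If the relators have length at most $2$ there are no pieces, so every arc is a boundary edge and there are at most $n$ arcs. Otherwise we may use the strands.

Suppose that a strand is closed or crosses itself. A shortest portion of it which begins and ends at the same crossing is a simple closed curve turning at most once, contrary to Lemma \ref{LemmaTurns}. So there are exactly $n$ strands, and they are simple.

Suppose that two strands $s$ and $t$ cross more than once, and choose two of their common crossings which are consecutive along $s$. The portions of $s$ and $t$ between them form a simple closed curve turning only twice, again contrary to the lemma. So there are at most $\binom n2$ crossings, and there is one on each arc.
\end{proof}

\begin{remark}
The equality of the relator lengths is used to give the same weight to both sides of an arc, as (i) requires. The authors of \cite{BMS} expect their theorem to hold without this hypothesis. We do not address that question.
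\end{remark}

\section{Quadratic Dehn function and conjugacy problem}\label{SectionMain}

\begin{thm}\label{TheoremMain}
\statementMain
\end{thm}

\begin{proof}[Proof of the quadratic Dehn function]
By Euler's formula, a disk diagram has no more faces than arcs. The bound follows from (D) and Proposition \ref{PropArcs}.
\end{proof}

In particular, the word problem is solvable when $P$ is finite. The rest of the proof follows the idea of \cite[Section 2]{OS06}. In it we count edges rather than arcs, and we erase no vertices.

\begin{proof}[Proof of the conjugacy problem]
Let $u$ and $v$ be cyclically reduced words which are nontrivial and conjugate in $G$, and put $n=|u|+|v|$. As the word problem is solvable, it is enough to bound the length of some conjugator by a computable function of $n$.

Let $A$ be an annular diagram for $u$ and $v$ with the fewest faces, and let $H$ and $H'$ be its holes. By (A), it is reduced. Define the \emph{height} of a face or hole to be its distance from $H$ in the dual graph, and let $d\geq1$ be the height of $H'$. Let $\gamma$ be a shortest edge path from $\partial H$ to $\partial H'$. Following the boundaries of the faces along a shortest dual path shows that $|\gamma|\leq rd$. Thus there is a conjugator of length at most $n+|\gamma|\leq n+rd$. We may assume that $|\gamma|>0$, and we have to bound $d$.

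\smallskip
\emph{Step 1: $A$ has at most $Kd$ edges, where $K=r(n+2r)^2$.}
Cut $A$ open along $\gamma$, and glue $d$ copies of the result in a row along the copies of $\gamma$. This gives a disk diagram with boundary length $dn+2|\gamma|\leq d(n+2r)$. It is reduced, since two faces meeting along one of its edges are copies of faces meeting in the same way in $A$. An arc has at most $r$ edges, so by Proposition \ref{PropArcs} this diagram has at most $rd^2(n+2r)^2=Kd^2$ edges. It contains at least $d$ copies of each edge of $A$, and the claim follows.

\smallskip
\emph{Step 2: $A$ contains $d$ edge-disjoint cycles with distinct labels.}
For $0\leq i<d$, let $W_i$ be the component containing $H'$ of the subgraph of the dual graph spanned by the cells of height greater than $i$. The cells outside $W_i$ also span a connected subgraph, since a shortest dual path from any of them to $H$ avoids $W_i$. By planar duality, the edges separating $W_i$ from the other cells form a simple cycle $c_i$. Give it a base point and orient it with $W_i$ on its left. The cells on the two sides of an edge of $c_i$ have heights $i$ and $i+1$, so the cycles $c_i$ are edge-disjoint.

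If $i<j$, then $W_j\subseteq W_i$, and $W_i$ contains a face of height $i+1$, which is not in $W_j$. Suppose that $c_i$ and $c_j$ had the same label. We could then replace the disk on the left of $c_i$ by the disk on the left of $c_j$, and obtain an annular diagram for $u$ and $v$ with fewer faces than $A$. So the labels are distinct.

\smallskip
By the two steps, the average length of the $c_i$ is at most $K$, so at least half of them have length at most $2K$. Their labels are distinct, and hence $d\leq2N$, where $N$ is the number of words of length at most $2K$ in $X^{\pm1}$. Therefore $u$ and $v$ are conjugate by a word of length at most $n+2rN$.
\end{proof}

\section{Diagrammatic reducibility and hyperbolicity}\label{SectionOther}

Here the relators may have different lengths, and $C'(\frac12)$ is not assumed. Recall that a presentation without proper powers is \emph{diagrammatically reducible} if it admits no reduced spherical diagram, and that $C(3)$ means that no word of $R^*$ is a product of fewer than three pieces. The proof below is essentially the curvature count of \cite{BMS}. The one change is that a remark on denominators replaces the weighted graph of \cite[Section 5]{BMS} as the source of a uniform curvature bound.

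\begin{thm}[{\cite[Theorems 3.2 and 3.3]{BMS}}]
A presentation without proper powers which satisfies $\tau'$ is diagrammatically reducible. A finite presentation which satisfies $\tau'_<$ and $C(3)$ presents a hyperbolic group.
\end{thm}

\begin{proof}
Take a reduced diagram with its interior vertices of degree $2$ erased, having $V$ vertices, $E$ arcs, $F$ faces and boundary length $n$. Give each corner $c$ of a face the weight $1-(\ell_1(c)+\ell_2(c))/\ell_r(c)$. The weights in a face with $k$ sides add up to $k-2$, so the sum of all weights is $S=2E-n-2F$. The weights at an interior vertex add up to the left side of \eqref{EqTau}. For a spherical diagram we get $2V\leq S=2V-4$, which is absurd. This proves the first assertion.

For the second, take a disk diagram with $n\geq1$, so that $S=2V-2-n$. Let $L$ be the least common multiple of the lengths of the relators. The sum at each of the $V^\circ$ interior vertices is a multiple of $1/L$ which exceeds $2$, so it is at least $2+1/L$. By $C(3)$, a face with fewer than three sides contains a boundary edge, so there are at most $n$ such faces. The only negative weights are those of one-sided faces, and they equal $-1$. Therefore
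\[
(2+1/L)V^\circ-n\leq S\qquad\text{and}\qquad F-2n\leq S.
\]
Since $V\leq V^\circ+n$, we have $S\leq 2V^\circ+n$. The first inequality now gives $V^\circ\leq2Ln$, and the second gives $F\leq(4L+3)n$. A finite presentation with a linear isoperimetric inequality presents a hyperbolic group \cite{Gromov}.
\end{proof}

\end{document}
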